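\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{open}{Open Problem}

\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\bz}{\mathbf z}
\newcommand{\km}{\mathfrak m}
\newcommand{\RG}{\mathrm R\Gamma}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Equations of multiple point spaces]{Equations of multiple point spaces\\ beyond corank one}
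\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a finite list of generators for the ideal of the $k$th multiple point space $D^k(f)$ of a finite holomorphic map of corank at most two, for every $k$ and in all dimensions. The generators are divided differences of determinants, computed from $f$ without unfolding it. This solves in corank two a problem of Nu\~no-Ballesteros and Pe\~nafort-Sanchis. In arbitrary corank we obtain a less explicit formula. We also find the exact range of their description of $D^2(f)$ by a quotient of ideals: it extends to all $k$ in corank at most two, and it fails for every $k\ge3$ in corank three.
\end{abstract}

\maketitle

\section*{Introduction}

The subject of this paper is the ideal $I^k(f)$ which defines the $k$th multiple point space $D^k(f)\subseteq X^k$ of a finite holomorphic map $f\colon X\to Y$ between manifolds of dimensions $n$ and $p$. Following ideas of Gaffney \cite{Ga}, Nu\~no-Ballesteros and Pe\~nafort-Sanchis \cite{NP} showed that exactly one definition of $D^k(f)$ is compatible with unfoldings and gives the closure of the strict multiple points for stable maps. To compute $I^k(f)$ from the definition, one has to find a stable unfolding and then a saturation and a radical, usually in a large number of variables.

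Direct formulas are known in two cases. In corank one, $I^k(f)$ is generated by divided differences \cite{Mo,MM}. For $k=2$, it is Mond's double point ideal \cite{Mo,NP}. Open Problem 2 of \cite{NP} asks for generators when $k\ge3$ and the corank is at least two. The lack of such a formula is also pointed out in \cite{Mo2}, and it is among the obstacles in corank two listed in \cite{Ri}. The equations found in \cite{NP2} are those of Kleiman's iterated spaces, which differ from $D^k(f)$ in corank $\ge2$.

We solve the problem in corank two. Write $f(s,x,y)=(s,h(s,x,y))$ with $x,y\in\C$, denote the $k$ points by $(s,x_i,y_i)$, and put $g_j(x,y)=h_j(s,x,y)-h_j(s,x_1,y_1)$. For a set $S\subseteq\{1,\dots,k\}$ with $m$ elements, consider the holomorphic function
$$
\sum_{r\in S}\frac{\det\big(y_i^{e_a}\,g_{j_a}(u_r+\lambda(y_i),y_i)\big)_{i\in S,\ 1\le a\le m}}
{\prod_{r'\in S\setminus\{r\}}(u_r-u_{r'})\ \prod_{i<i'\text{ in }S}(y_{i'}-y_i)},
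$$
where $\lambda(y)=\lambda_1y+\dots+\lambda_{m-1}y^{m-1}$ and $u_i=x_i-\lambda(y_i)$. Theorem \ref{thmGenerators} says that $D^k(f)$ is defined by the coefficients of the monomials $\lambda^\mu$ in these functions, and that those with $\sum_a e_a+\sum_j j\mu_j\le\binom{m-1}2$ suffice. There is no assumption on the dimension of $D^k(f)$.

In arbitrary corank, Theorem \ref{thmAnyCorank} generates $I^k(f)$ by divided differences weighted with the polynomials that vanish on a fixed arrangement of linear subspaces. We do not know generators for the ideal of this arrangement, so for corank $\ge3$ this falls short of a closed formula. Proposition \ref{propNonSmoothable} shows that alternating expressions such as the one above cannot be enough there.

Our method is to push down a Koszul complex, as in \cite{We}, from the isospectral Hilbert scheme of the plane, and it rests on Haiman's theorems \cite{H1,H2}. Hilbert schemes have long been used to count multiple points, see for instance \cite{Kl,BS,Oh}. The idea of proving that a complex is exact because it is too short for its support comes from Bridgeland, King and Reid \cite{BKR} and is also used in \cite{H2}.

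The last two sections concern the quotient $H^k(f)=P(f,k):I_D$, where $P(f,k)$ defines the $k$-fold fibre product of $X$ over $Y$ and $I_D$ defines the big diagonal of $X^k$. By \cite[Theorem 6.6]{NP}, we have $I^2(f)=H^2(f)$ if $D^2(f)$ has the expected dimension and the points of corank $\ge2$ form a set of smaller dimension. Under the corresponding hypotheses, Theorem \ref{thmQuotient} gives
$$I^k(f)=P(f,k):I_D$$
for every $k$ and every map of corank at most two. For such maps, this covers the following cases:
\begin{enumerate}
\item $p=n$,
\item $f$ is stable,
\item $f$ is a finitely determined germ and $(k-1)p<kn$.
\end{enumerate}
The bound on the corank is optimal: for each $k\ge3$, Theorem \ref{thmCounterexample} provides a map of corank three which satisfies the dimension hypotheses and has $I^k(f)\ne H^k(f)$.

\section{Preliminaries}

All maps $f\colon X\to Y$ are finite and holomorphic, with $\dim X=n\ge1$ and $\dim Y=p$. We write $\widehat\Sigma^2(f)$ for the set of points of corank $\ge2$, and $[k]=\{1,\dots,k\}$. A tuple of points is \emph{strict} if its entries are pairwise distinct. The empty set has dimension $-\infty$. We use the following standard facts (see \cite{MN}): finite multigerms have stable unfoldings, unfoldings of stable multigerms are trivial and stable, and stable multigerms have stable representatives.

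\begin{definition}[{\cite[Section 2]{NP}}]
Let $w=(w_1,\dots,w_k)\in X^k$ satisfy $f(w_1)=\dots=f(w_k)$, and let $F$ be a stable unfolding, with parameters $\tau$, of the multigerm of $f$ at $\{w_1,\dots,w_k\}$. Take the closure of the set of strict $k$-tuples with a common image under $F$, with its reduced structure. Its scheme-theoretic intersection with $\{\tau=0\}$ is the germ of $D^k(f)$ at $w$.
\end{definition}

By \cite{NP}, the result does not depend on $F$, it commutes with restriction from any unfolding, and it has dimension $\ge kn-(k-1)p$ at each of its points. We write $I^k(f)$, $P(f,k)$ and $I_D$ for the ideals in $\cO_{X^k,w}$ of $D^k(f)$, of the fibre product $X\times_Y\dots\times_YX$ and of the reduced set of non-strict tuples. We put $H^k(f)=P(f,k):I_D$. Both $I^k(f)$ and $H^k(f)$ contain $P(f,k)$.

The \emph{divided difference} of $\phi(x)$ with nodes $x_1,\dots,x_m$ is
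$$\sum_{r=1}^m\frac{\phi(x_r)}{\prod_{r'\ne r}(x_r-x_{r'})}.$$
It is the coefficient of $x^{m-1}$ in the remainder of $\phi$ modulo $\prod_r(x-x_r)$. Hence it is holomorphic in the nodes and in any parameters of $\phi$.

\subsection*{The isospectral Hilbert scheme}
Let $R=\C[x_1,y_1,\dots,x_k,y_k]$. Let $\cX_k$ be the reduced fibre product of $\Hilb^k(\C^2)$ and $(\C^2)^k$ over the symmetric product. The projection $\pi\colon\cX_k\to(\C^2)^k$ is projective, and it is an isomorphism over the strict tuples. We write $B$ for the rank $k$ bundle on $\cX_k$ whose fibre over an ideal $I$ is $\C[x,y]/I$.

\begin{thm}\label{thmHaiman}
The following hold.
\begin{enumerate}
\item $\cX_k$ is irreducible, normal and Gorenstein \cite[\S3.8]{H1}.
\item $H^0(\cX_k,\cO)=R$ and $H^i(\cX_k,\cO)=0$ for $i>0$ \cite[Theorem 2.1]{H2}.
\item The ideal of the big diagonal of $(\C^2)^k$ is generated by the determinants $\det(a_j(x_i,y_i))$ with $a_1,\dots,a_k\in\C[x,y]$ \cite[Corollary 3.8.3]{H1}.
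\item The fibre $\pi^{-1}(0)$ is irreducible of dimension $k-1$ \cite{Br}.
\end{enumerate}
\end{thm}

Let $[k]=S_1\sqcup S_2$. Over the open set where no point indexed by $S_1$ equals a point indexed by $S_2$, the scheme $\cX_k$ coincides with $\cX_{|S_1|}\times\cX_{|S_2|}$, and $B$ is the direct sum of the two corresponding bundles. In particular, all fibres of $\pi$ have dimension $\le k-1$.

Let $M$ be a bounded complex over a polynomial ring $R$, with finitely generated cohomology. We write $\pd M\le d$ if $\Ext^i_R(M,R)=0$ for all $i>d$. For a module this is the usual projective dimension. The condition is preserved by extensions and direct summands, and $\pd M[1]=\pd M+1$.

\begin{lem}\label{lemPd}
The following hold.
\begin{enumerate}
\item For a vector bundle $\cE$ on $\cX_k$, we have $H^i(\cE)=0$ for $i\ge k$, and $\pd\RG(\cE)\le k-1$.
\item Suppose that the cohomology of $M$ is supported in codimension $\ge e$ and vanishes in degrees $>m$. If $\pd M<e-m$, then $M$ is exact.
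\end{enumerate}
\end{lem}
\begin{proof}
The first assertion of (1) follows from the bound on the fibres of $\pi$. It implies the second, because $\Ext^i_R(\RG(\cE),R)=H^i(\cE^*\otimes\omega_{\cX_k})$ by duality.

For (2), the spectral sequence $\Ext^a(H^b(M),R)\Rightarrow\Ext^{a-b}(M,R)$ gives $\Ext^i(M,R)=0$ for $i<e-m$. Thus all these modules vanish, and $M$ is exact by biduality.
\end{proof}

\section{Universal equations for multiple points}\label{secUniversal}

Fix $c\ge1$. Let $A=\C[z_1,\dots,z_c]$, and let $R$ be the ring of polynomials in $\bz=(z^{(1)},\dots,z^{(k)})\in(\C^c)^k$. The letter $V$ denotes a subspace of $A$ spanned by finitely many monomials, including all those of degree $<k$.

Any function $\phi(z)$, possibly depending on parameters, agrees at $z^{(1)},\dots,z^{(k)}$ with a polynomial of degree $<k$ whose coefficients are holomorphic in $\bz$ and the parameters. To see this, write $\phi=\phi(z^{(1)})+\sum_d(z_d-z_d^{(1)})\phi_d$, expand each $\phi_d$ in the same way at $z^{(2)}$, and so on. After $k$ steps the remainder vanishes at all $k$ points. If $\phi\in A$, the coefficients lie in $R$. We call any holomorphic family of elements of $V$ which agrees with $\phi$ at the $k$ points an \emph{interpolant} of $\phi$.

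\begin{definition}
Let $\cD^\circ\subseteq(\C^c)^k\times V^q$ be the set of all $(\bz,g_1,\dots,g_q)$ such that $\bz$ is strict and $g_j(z^{(i)})=0$ for all $i,j$. We write $\cD=\cD(k,V,q)$ for its closure, with the reduced structure.
\end{definition}

Since $\cD^\circ$ is a vector bundle over the set of strict tuples, $\cD$ is irreducible of codimension $kq$.

\subsection*{Local notation}
Let $w\in X^k$ satisfy $f(w_1)=\dots=f(w_k)$. Divide $[k]$ into \emph{blocks} $S_b$, so that $w_i=w_{i'}$ exactly when $i$ and $i'$ lie in the same block. Let $f_b$ be the germ of $f$ at the point corresponding to $S_b$. Choose an integer $c_b\in[n]$ not smaller than the corank of $f_b$. In source and target coordinates depending on $b$, we have
$$f_b(s,z)=(s,h_b(s,z)),\qquad z\in\C^{c_b},$$
where $h_b$ has $q_b=p-n+c_b$ components. If $\eta\in Y$ has coordinates $(s,\eta')$ in this system, put $g_b(z)=h_b(s,z)-\eta'$. The source of $f_b$ is isomorphic over $Y$ to $\{g_b=0\}\subseteq Y\times\C^{c_b}$. Hence $\cO_{X^k,w}/P(f,k)=\cO/P$, where
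$$\cO=\C\{\eta,\bz\},\qquad P=\langle g_{b,j}(z^{(i)})\mid i\in S_b,\ j\in[q_b]\rangle.$$
From now on we regard $I^k(f)$ and $H^k(f)$ as ideals of $\cO$ containing $P$.

\begin{prop}\label{propModel}
For each block, let $\rho_b(\eta,\bz)\in V_b^{q_b}$ be an interpolant of $g_b$ at the points indexed by $S_b$, and let $\cD_b=\cD(|S_b|,V_b,q_b)$. Put $\chi(\eta,\bz)=(\bz,(\rho_b)_b)$. Then, as complex spaces,
$$D^k(f)=\chi^{-1}\Big(\prod_b\cD_b\Big).$$
Moreover, $f$ has a stable unfolding $F$ for which $\chi$ extends to a submersion $\tilde\chi$ with $D^k(F)=\tilde\chi^{-1}(\prod_b\cD_b)$.
\end{prop}
\begin{proof}
Take a stable unfolding with parameters $\tau$. In suitable source coordinates, its branches have the form $(\tau,s,h_b+\sum_a\tau_a\phi_{b,a})$. Add $v_b(z)$ to the last $q_b$ components, where the $v_b\in V_b^{q_b}$ are new parameters. The result is a stable unfolding $F$. Choose interpolants $\bar\phi_{b,a}$ of the $\phi_{b,a}$ and put
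$$\tilde\chi(\tau,v,\eta,\bz)=\Big(\bz,\big(\rho_b+\textstyle\sum_a\tau_a\bar\phi_{b,a}+v_b\big)_b\Big).$$
This is a submersion, and the strict multiple points of $F$ form the set $\tilde\chi^{-1}(\prod\cD_b^\circ)$. Taking preimages under a submersion commutes with closure and preserves reducedness. Thus $D^k(F)=\tilde\chi^{-1}(\prod\cD_b)$. Now set $\tau=v=0$.
\end{proof}

In particular,
\begin{equation}\label{eqBlocks}
I^k(f)=\sum_b I^{|S_b|}(f_b)\,\cO,
\end{equation}
and a block with one element contributes only generators of $P$. So it is enough to find generators for monogerms, for which we drop the index $b$.

\begin{definition}
An \emph{equation of degree $l$} is a $\C$-multilinear map $\Psi\colon V^l\to R$ such that $\Psi(g_1,\dots,g_l)$ vanishes at every strict tuple of common zeros of $g_1,\dots,g_l$. The equations of degree $l$ form a submodule $E_l\subseteq R\otimes(V^*)^{\otimes l}$. Equations $A^l\to R$ are defined in the same way.
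\end{definition}

By continuity, it suffices to check the condition for generic $\bz$. The ideal of $\cD$ is homogeneous in each $g_j$. If a polynomial vanishes on a linear subspace, then so does its polarization. Therefore
\begin{equation}\label{eqPolar}
\text{the ideal of $\cD$ is spanned by the }\Psi(g_{j_1},\dots,g_{j_l}),\quad l\ge1,\ \Psi\in E_l.
\end{equation}

Now take new variables $\zeta_1,\dots,\zeta_l\in\C^c$. Let $\partial$ be the operator which takes, in each of the $cl$ coordinates $\zeta_{a,d}$, the divided difference with nodes $z_d^{(1)},\dots,z_d^{(k)}$. Let $L_l\subseteq(\C^c)^{k+l}$ be the union of the linear subspaces
$$\{\zeta_{a,d}=z_d^{(u_a(d))}\text{ for all }a,d\},$$
taken over all choices of non-constant functions $u_1,\dots,u_l\colon[c]\to[k]$.

\begin{thm}\label{thmAnyCorank}
For any finite germ $f(s,z)=(s,h(s,z))$ with $z\in\C^c$, the ideal $I^k(f)$ is generated by the functions
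$$\partial\big(G(\bz,\zeta)\,g_{j_1}(\zeta_1)\cdots g_{j_l}(\zeta_l)\big),$$
where $l\ge1$ and $G$ is a polynomial vanishing on $L_l$.
\end{thm}
\begin{proof}
Let $V$ consist of the polynomials of degree $<k$ in each variable. Let $\rho$ be the remainder of $g$ modulo the polynomials $\prod_i(z_d-z_d^{(i)})$, $d\in[c]$. The functions in the statement do not change if $g$ is replaced by $\rho$.

In one variable, the divided difference of $x^j$ with $k$ nodes is $0$ for $j<k-1$ and $1$ for $j=k-1$. So the divided difference of a product is a unimodular pairing on polynomials of degree $<k$. It follows that every multilinear map $V^l\to R$ has the form $\Psi_G(g_1,\dots,g_l)=\partial(G\prod_ag_a(\zeta_a))$ for some polynomial $G$.

For generic $\bz$, the space $V$ is the space of all functions on the grid $\prod_d\{z_d^{(1)},\dots,z_d^{(k)}\}$. Moreover, $\Psi_G$ is a sum, with nonzero weights, of the values of $G\prod g_a$ at the $l$-tuples of grid points. Hence $\Psi_G$ is an equation if and only if $G$ vanishes at all $l$-tuples of grid points other than $z^{(1)},\dots,z^{(k)}$, that is, on $L_l$. Apply \eqref{eqPolar} and Proposition \ref{propModel}.
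\end{proof}

\begin{ex}\label{exCorankOne}
If $c=1$, then $\cD$ is the smooth variety given by the condition that $\prod_i(z-z^{(i)})$ divides each $g_j$. So $I^k(f)$ is generated by the coefficients of the remainders of the $g_j$ modulo this product, as in \cite{MM}. These come from equations of degree one.
\end{ex}

\section{Equations for points in the plane}\label{secPlane}

In this section $c=2$ and $z=(x,y)$. We show that, apart from equations for fewer points, only equations of degree $k$ are needed.

The evaluation map $V\otimes\cO_{\cX_k}\to B$ is onto. Let $\cQ$ be the cokernel of its dual, so that the fibre of $\cQ$ over $I$ is $(I\cap V)^*$. Let
$$\cK_l=\ker\big((V^*)^{\otimes l}\otimes\cO_{\cX_k}\to\cQ^{\otimes l}\big).$$
By parts (1) and (2) of Theorem \ref{thmHaiman}, we have $E_l=H^0(\cK_l)$. We abbreviate $(B^*)^{\otimes l}$ to $B^{-l}$. All the modules that occur are bigraded, with $\deg x=(1,0)$ and $\deg y=(0,1)$.

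Let $\km\subset R$ be the ideal of the origin and let $Z=\pi^{-1}(0)$ be the scheme-theoretic fibre, with dualizing sheaf $\omega_Z$. The functor $H^{k-1}$ is right exact on $\cX_k$, so
\begin{equation}\label{eqTop}
H^{k-1}(\cX_k,B^{-l})\otimes R/\km=H^{k-1}(Z,B^{-l})=\Omega_l^*,
\end{equation}
where $\Omega_l=H^0(Z,\omega_Z\otimes B^{\otimes l})$.

The open subset of $\cX_k$ on which $1,y,\dots,y^{k-1}$ is a basis of $B$ is an affine space with coordinates $\lambda_0,\dots,\lambda_{k-1},y_1,\dots,y_k$. The corresponding ideal is $\langle x-\sum\lambda_jy^j,\prod(y-y_i)\rangle$, and $x_i=\sum\lambda_jy_i^j$. This chart meets $Z$ in the reduced affine space $U$ with coordinates $\lambda_1,\dots,\lambda_{k-1}$. For $\sigma\in\Omega_l$ we write
$$\sigma|_U=\sum_{\mu,e}\sigma_{\mu,e}\,\lambda^\mu\,d\lambda_1\wedge\dots\wedge d\lambda_{k-1}\otimes y^{k-1-e_1}\otimes\dots\otimes y^{k-1-e_l},$$
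with $\sigma_{\mu,e}\in\C$ and $0\le e_a\le k-1$. Put $|e|=\sum e_a$, $|\mu|=\sum\mu_j$ and $\|\mu\|=\sum j\mu_j$.

\begin{lem}\label{lemWeights}
A section $\sigma\in\Omega_l$ is determined by the numbers $\sigma_{\mu,e}$, and these vanish unless
$$|e|+\|\mu\|\le(l-1)(k-1)-\tbinom k2.$$
In particular, $H^{k-1}(\cX_k,B^*)=0$ for $k\ge2$.
\end{lem}
\begin{proof}
If $\mathcal F$ is supported in dimension $<k-1$, then $\Hom(\mathcal F,\omega_Z)=H^{k-1}(\mathcal F)^*=0$. As $Z$ is irreducible, $\sigma$ is determined by $\sigma|_U$.

Since $\deg\lambda_j=(1,-j)$, the term indexed by $(\mu,e)$ has bidegree
\begin{equation}\label{eqBidegree}
\Big(k-1+|\mu|,\ \ l(k-1)-\tbinom k2-|e|-\|\mu\|\Big).
\end{equation}
So every bidegree occurring in $\Omega_l$ has first entry $\ge k-1$. The exchange of $x$ and $y$ acts on $\Omega_l$, so the second entry is also $\ge k-1$. This is the stated inequality. It gives $\Omega_1=0$ for $k\ge2$, and the last claim follows from \eqref{eqTop} and the graded Nakayama lemma.
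\end{proof}

For a nonempty $T\subseteq[l]$, we embed $E_{|T|}\otimes(V^*)^{\otimes(l-|T|)}$ in $E_l$ by letting $E_{|T|}$ act on the arguments indexed by $T$. Let $E_l'$ be the sum of these submodules over all $T\ne[l]$. It consists of the consequences of equations of lower degree.

\begin{lem}\label{lemKappa}
Assume that $H^i(B^{-j})=0$ whenever $1\le j<l$ and $i\ge j$. Then $H^i(\cK_l)\cong H^{i+l-1}(B^{-l})$ for $i>0$, and there is an exact sequence
$$0\longrightarrow E_l'\longrightarrow E_l\overset{\kappa}{\longrightarrow}H^{l-1}(B^{-l})\longrightarrow0.$$
\end{lem}
\begin{proof}
Delete the last term of the complex $(B^*\to V^*\otimes\cO)^{\otimes l}$. What remains is a resolution $\cC$ of $\cK_l$. It has one summand $B^{-|T|}\otimes(V^*)^{\otimes(l-|T|)}$, in degree $1-|T|$, for each nonempty $T\subseteq[l]$. Let $\cC_j$ be the subcomplex given by $|T|\le j$, and let $\kappa$ be induced by the projection onto $\cC/\cC_{l-1}=B^{-l}[l-1]$. By hypothesis, $\mathbb H^i(\cC_{l-1})=0$ for $i>0$. This gives the isomorphisms and the surjectivity of $\kappa$. The kernel of $\kappa$ is the image of $\mathbb H^0(\cC_{l-1})$.

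The summands indexed by the subsets of a fixed $T$ form a subcomplex whose $\mathbb H^0$ is $E_{|T|}\otimes(V^*)^{\otimes(l-|T|)}$. Since $\kappa$ is also onto in each degree $j<l$, these modules with $|T|=j$ together map onto $\mathbb H^0(\cC_j/\cC_{j-1})$. By induction on $j$, those with $|T|\le j$ generate $\mathbb H^0(\cC_j)$. Taking $j=l-1$, we get $\ker\kappa=E_l'$.
\end{proof}

For $S\subseteq[k]$, let $E_l(S)\subseteq E_l$ be the module of equations for the points indexed by $S$, with scalars extended to $R$. Thus $E_l(\emptyset)=0$. Let $Q_l(S)$ be the quotient of $R\otimes(V^*)^{\otimes l}$ by $E_l(S)$. With the usual signs, the inclusions give a complex
\begin{equation}\label{eqCube}
0\to E_l(\emptyset)\to\bigoplus_{|S|=1}E_l(S)\to\dots\to\bigoplus_{|S|=k-1}E_l(S)\to E_l\to0,
\end{equation}
in which we place $E_l$ in degree zero. The analogous complex for a module independent of $S$ is exact. So \eqref{eqCube} is exact if and only if the analogous complex $Q_l(\bullet)$ is exact. For $l=0$, both are exact.

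\begin{prop}\label{propCube}
Let $k,l\ge1$.
\begin{enumerate}
\item $H^i(\cX_k,B^{-l})=0$ for $i\ge l$, and $H^i(\cX_k,\cK_l)=0$ for $i>0$.
\item If $l<k$, then \eqref{eqCube} is exact.
\end{enumerate}
\end{prop}
\begin{proof}
We use induction on $k$ and, for fixed $k$, on $l$. By Lemma \ref{lemKappa}, the two assertions in (1) are then equivalent. For $l\ge k$ they follow from Lemma \ref{lemPd}, so assume $l<k$.

First we localize at a point outside the small diagonal of $(\C^2)^k$, with local ring $R'$. There is a partition $[k]=S_1\sqcup S_2$ into nonempty sets which index disjoint sets of points. The K\"unneth formula, the induction hypothesis and Theorem \ref{thmHaiman}(2) give (1) over $R'$.

To prove (2) over $R'$, consider any finite free $R'$-module $N$ with a map $\epsilon=(\epsilon_1,\dots,\epsilon_k)\colon N\to R'^k$, and put
$$Q_j(N,S)=\big(N^*/\langle\epsilon_i\mid i\in S\rangle\big)^{\otimes j}/\text{torsion}.$$
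For $N=R'\otimes V$ with the evaluation map, this is the localization of $Q_j(S)$. Call $(N,\epsilon)$ \emph{good} if $Q_j(N,\bullet)$ is exact for all $j<k$. If we add to $N$ a free summand on which $\epsilon$ is zero, then $Q_j$ is replaced by its direct sum with copies of the $Q_{j'}$, $j'<j$. This does not affect goodness. If $(N,\epsilon)$ and $(N',\epsilon')$ have the same image, then $(N\oplus N',\epsilon+\epsilon')$ is obtained from either of them in this way. So goodness depends only on the image of $\epsilon$.

By interpolation, $R'\otimes V$ has the same image as $R'\otimes A$. By the Chinese remainder theorem, this image is the direct sum of the images for $S_1$ and for $S_2$. Hence we may take $N=R'\otimes(V\oplus V)$, evaluating the first summand on $S_1$ and the second on $S_2$. Then $Q_j(N,\bullet)$ is the localization of a direct sum of tensor products over $\C$ of a complex $Q_{j_1}(\bullet)$ for $S_1$ and a complex $Q_{j_2}(\bullet)$ for $S_2$, with $j_1+j_2=j$. If $j<k$, then $j_1<|S_1|$ or $j_2<|S_2|$, so one factor is exact by induction. This proves (2) over $R'$.

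Now let $M$ be obtained from \eqref{eqCube} by replacing the last term $E_l$ by $\RG(\cK_l)$. That is, $M$ is the cone of the map from the rest of the complex to $\RG(\cK_l)$ which passes through $E_l=H^0(\cK_l)$. The cohomology of $M$ is that of \eqref{eqCube} in degrees $\le0$, and it is $H^i(\cK_l)$ in degrees $i>0$. We must show that $M$ is exact.

We have just seen that its cohomology is supported on the small diagonal, which has codimension $2k-2$. Since $\cK_l$ is a quotient of a sum of copies of $B^*$, Lemma \ref{lemWeights} gives $H^i(M)=0$ for $i>k-2$. For $\emptyset\ne S\ne[k]$, the induction hypothesis (1) and Lemma \ref{lemPd}(1) give $\pd E_l(S)\le|S|-1$, and this module lies in degree $|S|-k$. Also $\pd\RG(\cK_l)\le k-1$. Therefore
$$\pd M\le k-1<(2k-2)-(k-2),$$
and $M$ is exact by Lemma \ref{lemPd}(2).
\end{proof}

\begin{cor}\label{corDegrees}
The following hold.
\begin{enumerate}
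\item If $l<k$, then $E_l=\sum_{|S|=k-1}E_l(S)$.
\item If $l>k$, then $E_l=E_l'$.
\item The map $\kappa$ induces an isomorphism $E_k/(E_k'+\km E_k)\cong\Omega_k^*$.
\end{enumerate}
\end{cor}
\begin{proof}
Combine Proposition \ref{propCube} with Lemma \ref{lemKappa}, Lemma \ref{lemPd}(1) and \eqref{eqTop}.
\end{proof}

\section{Multiple points of corank 2 germs}

\begin{definition}
Let $S\subseteq[k]$ have $m\ge1$ elements. For functions $g_1,\dots,g_m$ of $(x,y)$, let $\Phi_S(g_1,\dots,g_m)$ be the divided difference in $x$, with nodes $x_i$ for $i\in S$, of
$$\frac{\det\big(g_a(x,y_i)\big)_{i\in S,\,a\in[m]}}{\prod_{i<i'\text{ in }S}(y_{i'}-y_i)}.$$
For $\lambda(y)=\lambda_1y+\dots+\lambda_{m-1}y^{m-1}$, let $\phi_\lambda(x,y)=(x+\lambda(y),y)$. We define $\Phi^\lambda_S$ and its Taylor coefficients $\Phi_{S,\mu}$ by
$$\Phi_S^\lambda(g_1,\dots,g_m)(\bz)=\Phi_S(g_1\circ\phi_\lambda,\dots,g_m\circ\phi_\lambda)(\phi_\lambda^{-1}\bz),\qquad\Phi_S^\lambda=\sum_\mu\lambda^\mu\Phi_{S,\mu}.$$
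\end{definition}

Suppose that all the $g_a$ vanish at all the points $(x_i,y_i)$. For $r\in S$, the determinant then has a zero row at $x=x_r$. Hence $\Phi_S$ is an alternating equation $A^m\to R$, and so are $\Phi_S^\lambda$ and $\Phi_{S,\mu}$. It follows that
$$\Phi_{S,\mu,e}(g_1,\dots,g_m)=\Phi_{S,\mu}(y^{e_1}g_1,\dots,y^{e_m}g_m)$$
is an equation too. It is bihomogeneous.

\begin{prop}\label{propTopDegree}
The module $E_k/E_k'$ is generated by the $\Phi_{[k],\mu,e}$ with $|e|+\|\mu\|\le\binom{k-1}2$.
\end{prop}
\begin{proof}
For $k=1$, the module $E_1$ is generated by evaluation at the point, which is $\Phi_{[1]}$. Let $k\ge2$ and omit the index $[k]$.

For an equation $\Psi\colon A^k\to R$ and $\sigma\in\Omega_k$, let $\langle\Psi,\sigma\rangle\in\C$ be the pairing given by Corollary \ref{corDegrees}(3). The resolution used to define $\kappa$ is functorial in each of its $k$ factors $B^*\to V^*\otimes\cO$. Apply this to an inclusion $V\subseteq V'$, and to the maps $V\to V'$ given by multiplication by $y^{e_a}$ and by composition with $\phi_\lambda$, where $V'$ is large enough. We see that the pairing does not depend on $V$, and that
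\begin{equation}\label{eqNatural}
\sum_\mu\lambda^\mu\langle\Phi_{\mu,e},\sigma\rangle=\big\langle\Phi,\ \phi_\lambda^*\big((y^{e_1}\otimes\dots\otimes y^{e_k})\,\sigma\big)\big\rangle.
\end{equation}
In the same way, the pairing respects the bigrading.

The equation $\Phi$ has bidegree $-(k-1,\binom k2)$. By \eqref{eqBidegree}, the only term of the opposite bidegree is the one with $\mu=e=0$. Hence there is a constant $\gamma$ such that $\langle\Phi,\sigma\rangle=\gamma\,\sigma_{0,0}$ for all $\sigma$.

We claim that $\gamma\ne0$. It suffices to show that $\Phi\notin E_k'+\km E_k$. Evaluate at $\bz=0$ on the arguments
$$(x,\ xy,\ \dots,\ xy^{k-2},\ y^{k-1}).$$
The value of $\Phi$ is the divided difference of $x^{k-1}$, which is $1$. All these arguments lie in $\langle x,y^{k-1}\rangle$, which is a point of $\cX_{k-1}$ over the origin. An equation for $k-1$ points is a section of some $\cK_j$ on $\cX_{k-1}$, so it vanishes at $\bz=0$ on arguments in this ideal. By Corollary \ref{corDegrees}(1), every element of $E_k'+\km E_k$ therefore takes the value $0$. This proves the claim.

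The automorphism $\phi_\lambda$ acts on $U$ as the translation by $\lambda$. It preserves $y$ and $d\lambda_1\wedge\dots\wedge d\lambda_{k-1}$. So for $0\le e_a\le k-1$ the right side of \eqref{eqNatural} equals $\gamma\sum_\mu\sigma_{\mu,e}\lambda^\mu$, and we obtain
$$\langle\Phi_{\mu,e},\sigma\rangle=\gamma\,\sigma_{\mu,e}.$$
For $l=k$, the bound in Lemma \ref{lemWeights} is $\binom{k-1}2$. Thus only $\sigma=0$ is orthogonal to all the equations in the statement, and they span $\Omega_k^*$. The graded Nakayama lemma finishes the proof.
\end{proof}

\begin{thm}\label{thmGenerators}
Let $f\colon(\C^n,0)\to(\C^p,0)$ be a finite germ of the form $f(s,x,y)=(s,h(s,x,y))$, with $x,y\in\C$, and let $g_j=h_j(s,x,y)-\eta_j'$. For every $k$, the ideal $I^k(f)$ is generated by the functions
$$\Phi_{S,\mu}(y^{e_1}g_{j_1},\dots,y^{e_m}g_{j_m}),$$
where $\emptyset\ne S\subseteq[k]$, $m=|S|$, $1\le j_a\le p-n+2$ and $|e|+\|\mu\|\le\binom{m-1}2$.
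\end{thm}
\begin{proof}
First let the $g_j$ be variable elements of $V$. We claim that the listed polynomials generate the ideal of $\cD$. By \eqref{eqPolar}, we have to obtain $\Psi(g_{j_1},\dots,g_{j_l})$ for each $\Psi\in E_l$. We use induction on $k$ and then on $l$. For $l<k$, Corollary \ref{corDegrees}(1) reduces the number of points. For $l>k$, Corollary \ref{corDegrees}(2) reduces the degree. For $l=k$, Proposition \ref{propTopDegree} reduces the degree modulo the listed polynomials. This proves the claim.

Now fix $N>\binom{k-1}2$. Let $\rho_j$ be the remainder of the germ $g_j$ modulo $\prod_i(x-x_i)^N$ and $\prod_i(y-y_i)$, and take $V$ large enough to contain these remainders. By Proposition \ref{propModel}, $I^k(f)$ is generated by the listed functions with $\rho_j$ in place of $g_j$. For generic $\bz$, the value of $\Phi_{S,\mu}$ depends only on the derivatives in $x$ of order $\le|\mu|<N$ of its arguments at the points $(x_r,y_i)$. These derivatives are the same for $\rho_j$ and $g_j$, so the two lists coincide.
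\end{proof}

The generators with $m=1$ are those of $P$. Using them to eliminate $\eta'$, we get the form given in the introduction. Together with \eqref{eqBlocks}, and with Example \ref{exCorankOne} when $n=1$, the theorem describes $D^k(f)$ at every point, for every map of corank at most two.

\begin{ex}\label{exCone}
For $k=3$, the generators are those of the three double point ideals, together with
$$\Phi_{[3]}(g_i,g_j,g_l),\qquad\Phi_{[3]}(yg_i,g_j,g_l),\qquad\Phi_{[3],(1,0)}(g_i,g_j,g_l).$$
Take $f(x,y)=(x^2,xy,y^2)$ and give the target coordinates degree two. For $\lambda_2=0$, the determinant of the coefficients of $1,y,y^2$ in the $g_j\circ\phi_\lambda$ is $x^3$ plus a term linear in $x$. Hence $\Phi^\lambda_{[3]}(g_1,g_2,g_3)=\sum_i(x_i-\lambda_1y_i)$. We obtain the generators $x_1+x_2+x_3$ and $y_1+y_2+y_3$. All the other generators have degree two.
\end{ex}

\section{Properties of the universal space}

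To compare $I^k(f)$ with $H^k(f)$ we need to exclude embedded components. This follows from Proposition \ref{propCube}.

\begin{lem}\label{lemCM}
If $c\le2$, then $\cD$ is normal and Cohen-Macaulay.
\end{lem}
\begin{proof}
For $c=1$ see Example \ref{exCorankOne}. For $c=2$, let $\tilde\cD\subseteq\cX_k\times V^q$ be the vector bundle given by $g_1,\dots,g_q\in I$. It is normal, and it maps properly and birationally onto $\cD$. By Proposition \ref{propCube}(1) and Theorem \ref{thmHaiman}(2), we have $\RG(\cQ^{\otimes l})=Q_l([k])$. Since $\Sym^l(\cQ^{\oplus q})$ is a natural direct summand of $(\cQ^{\oplus q})^{\otimes l}$, the sheaf $\cO_{\tilde\cD}$ has no higher cohomology, and its sections come from $R[V^q]$. Thus $\RG(\cO_{\tilde\cD})=\C[\cD]$, and $\cD$ is normal.

Next we show that $\pd Q_l([k])\le l$. For $T\subseteq S$, let $C(T,S)$ be the complex formed by the $Q_l(S')$ with $T\subseteq S'\subseteq S$, placed in degrees $|S'|-|S|$. Lemma \ref{lemPd}(1) gives $\pd Q_l(S')\le|S'|$, so $\pd C(\emptyset,S)\le|S|$. If $|S|>l$, then $C(\emptyset,S)$ is exact by Proposition \ref{propCube}(2). In either case $\pd C(\emptyset,S)\le l$. For $i\in T$ there is an exact triangle
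$$C(T\setminus\{i\},S\setminus\{i\})\to C(T,S)\to C(T\setminus\{i\},S).$$
By induction on $|T|$, we get $\pd C(T,S)\le l$. Now take $T=S=[k]$.

The bundle $B^{-j}$ is resolved by $(V^*\otimes\cO\to\cQ)^{\otimes j}$, whose term of degree $l$ is a sum of copies of $\cQ^{\otimes l}$. Hence $\pd\RG(B^{-j})\le0$. The Koszul resolution of $\cO_{\tilde\cD}$ has length $kq$, and its terms $\bigwedge^j((B^*)^{\oplus q})$ are direct summands of sums of copies of $B^{-j}$. So $\C[\cD]$ has projective dimension $\le kq$ over $R[V^q]$. This is the codimension of $\cD$, so $\cD$ is Cohen-Macaulay.
\end{proof}

\begin{cor}\label{corCM}
Suppose that $f$ has corank $\le2$ at each entry of $w\in D^k(f)$.
\begin{enumerate}
\item If $\dim_wD^k(f)=kn-(k-1)p$, then $D^k(f)$ is Cohen-Macaulay at $w$.
\item If $f$ is stable, then $D^k(f)$ is normal at $w$.
\end{enumerate}
\end{cor}
\begin{proof}
Apply Proposition \ref{propModel} with all $c_b\le2$. The source of $\chi$ has dimension $p+\sum|S_b|c_b$, and $\prod\cD_b$ has codimension $\sum|S_b|q_b$. The difference is $kn-(k-1)p$. A preimage of a Cohen-Macaulay subspace which has the same codimension is Cohen-Macaulay, and this gives (1). If $f$ is stable, then the unfolding $F$ in that proposition is trivial. So the normal space $D^k(F)$ is the product of $D^k(f)$ with a manifold, which gives (2).
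\end{proof}

\section{Multiple points as a quotient of ideals}

Let $\epsilon_i\colon A\to R$ be evaluation at $z^{(i)}$, and put $\epsilon=\epsilon_1\wedge\dots\wedge\epsilon_k$. Thus $\epsilon(a)=\det(a_j(z^{(i)}))$ for $a\in A^k$. For any alternating $m$-form $\Psi$, the Laplace expansion gives
\begin{equation}\label{eqLaplace}
(\epsilon\wedge\Psi)(a_1,\dots,a_k,g_1,\dots,g_m)\equiv\epsilon(a)\,\Psi(g_1,\dots,g_m)\mod\langle g_j(z^{(i)})\rangle.
\end{equation}
The following consequence is in the spirit of the de Rham--Saito lemma \cite{Sa}.

\begin{lem}\label{lemAlternating}
Let $\Psi\colon A^m\to R$ be an alternating equation, and let $g_1,\dots,g_m$ be polynomials with coefficients in any $R$-algebra. Then $\epsilon(a)\Psi(g_1,\dots,g_m)$ lies in $\langle g_j(z^{(i)})\rangle$ for all $a\in A^k$.
\end{lem}
\begin{proof}
At a strict tuple, the forms $\epsilon_i$ are linearly independent and $\Psi$ vanishes on their common kernel. Hence $\epsilon\wedge\Psi=0$, and we apply \eqref{eqLaplace}.
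\end{proof}

Let $W^k(f)$ be the set of all $w\in D^k(f)$ such that $w_i=w_{i'}\in\widehat\Sigma^2(f)$ for some $i\ne i'$. For $k=2$ it is a copy of $\widehat\Sigma^2(f)$, and conditions (1) and (2) below are those of \cite[Theorem 6.6]{NP}.

\begin{thm}\label{thmQuotient}
Suppose that $f$ has corank $\le2$ at each entry of $w\in X^k$. Then $I^k(f)\subseteq H^k(f)$ at $w$, with equality if $w\notin W^k(f)$. Equality also holds if
\begin{enumerate}
\item $\dim_wD^k(f)=kn-(k-1)p$, and
\item $\dim_wW^k(f)<kn-(k-1)p$.
\end{enumerate}
\end{thm}
\begin{proof}
We may assume that the $w_i$ have the same image, since otherwise $P(f,k)$ is the unit ideal. Take all $c_b=2$, or all $c_b=1$ if $n=1$, and fix a block $S_b$. An element of $I_D$ is represented in $\cO$ by a function which vanishes whenever two of the $z^{(i)}$, $i\in S_b$, coincide. It therefore lies in the ideal generated by the determinants $\epsilon(a)$ of that block. For $c_b=2$ this is Theorem \ref{thmHaiman}(3), and for $c_b=1$ the Vandermonde determinant suffices. By the proof of Theorem \ref{thmGenerators}, or by Example \ref{exCorankOne}, the ideal $I^{|S_b|}(f_b)$ is generated by values of alternating equations on polynomial multiples of the interpolants $\rho_{b,j}$. Lemma \ref{lemAlternating} and \eqref{eqBlocks} give $I_D\cdot I^k(f)\subseteq P$.

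Suppose next that $w\notin W^k(f)$. If $w\notin D^k(f)$, then both ideals are the unit ideal. Otherwise we can take $c_b=1$ for every block with more than one element. Let $\delta\in I_D$ be the product of the differences $z^{(i)}-z^{(i')}$ over all $i'<i$ in a common block. Define an additive operator $\mathcal T\colon\cO\to\cO$ as follows. For each $i$ in a block with more than one element, rename $z^{(i)}$ as $\zeta_i$. Then take the divided difference in each $\zeta_i$ with nodes $z^{(i')}$, where $i'\le i$ runs through the block of $i$.

An injective function $u$ with $u(i)\le i$ for all $i$ is the identity. So only the term $\zeta=\bz$ survives in the sum defining $\mathcal T(\delta\psi)$, and its weight is $1/\delta$. Thus $\mathcal T(\delta\psi)=\psi$. On the other hand, by Example \ref{exCorankOne}, $g_{b,j}(\zeta_i)$ is a multiple of $\prod_{i'\in S_b}(\zeta_i-z^{(i')})$ modulo $I^k(f)$, and the divided difference in $\zeta_i$ kills such multiples. The generators of $P$ which come from blocks with one element factor out of $\mathcal T$. Hence $\mathcal T(P)\subseteq I^k(f)$. If $\psi\in H^k(f)$, then $\delta\psi\in P$, and so $\psi\in I^k(f)$.

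Finally assume (1) and (2). By what we have proved, applied at the points near $w$, the module $H^k(f)/I^k(f)$ is an ideal of $\cO/I^k(f)$ supported on $W^k(f)$. This ring is Cohen-Macaulay by Corollary \ref{corCM}, so it has no nonzero ideal with support of smaller dimension.
\end{proof}

\begin{cor}
Let $f$ have corank $\le2$ at every point. Then $I^k(f)=H^k(f)$ everywhere in each of the following cases:
\begin{enumerate}
\item $p=n$,
\item $f$ is stable,
\item $f$ is a finitely determined germ and $(k-1)p<kn$.
\end{enumerate}
\end{cor}
\begin{proof}
The projections $D^k(f)\to X$ are finite. If $p=n$, it follows that $D^k(f)$ has dimension $n$ at each of its points, and that $\dim W^k(f)\le\dim\widehat\Sigma^2(f)<n$. If $f$ is stable, then the strict multiple points form a manifold of dimension $kn-(k-1)p$ which is dense in $D^k(f)$ \cite[Section 2]{NP} and does not meet $W^k(f)$. A finitely determined germ is stable away from the origin, by the Mather-Gaffney criterion \cite{MN}. Adding finitely many points does not affect conditions (1) and (2) of the theorem when $kn-(k-1)p>0$.
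\end{proof}

\begin{ex}
Condition (2) of Theorem \ref{thmQuotient} cannot be omitted. Let $f(x,y)=(x^2,xy,y^2)$ and $k=3$. Away from the origin $f$ is a two-to-one immersion, so $D^3(f)$ is a point and (1) holds. Put $[ij]=x_iy_j-x_jy_i$ and $\psi=[12]+[23]+[31]$. Modulo $P$ we have
$$x_1[12]=x_1^2y_2-x_1y_1x_2\equiv x_2^2y_2-x_2y_2x_2=0.$$
Likewise $y_1$, $x_2$ and $y_2$ kill $[12]$. A quadratic form in $(x_3,y_3)$ is congruent to one in $(x_1,y_1)$, so $\km^2[12]\subseteq P$. By symmetry $\km^2\psi\subseteq P$, and since $I_D\subseteq\km^2$ we get $\psi\in H^3(f)$.

The linear generators in Example \ref{exCone} are symmetric, and each quadratic generator is fixed by a transposition. So antisymmetrization kills the part of degree two of $I^3(f)$. As $\psi$ is alternating, $\psi\notin I^3(f)$.
\end{ex}

\section{Maps of corank 3}

We now show that Theorem \ref{thmQuotient} fails in corank three. The reason is a bounded function on the universal triple point space which is not holomorphic.

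Let $c=k=3$ and $q=6$, and let $V$ be the space of polynomials of degree $\le2$. Then $\cD\subseteq\C^9\times V^6$ has dimension $51$. By homogenization, we regard elements of $V$ as symmetric bilinear forms on $\C^4$. Put $\xi_i=(1,z^{(i)})$, choose $\xi\in\C^4$, and write $g=(g_1,g_2,g_3,g_4)$ for the first four polynomials. Consider the vectors in $\C^4$
$$M_1=g(\xi_2,\xi_3),\quad M_2=g(\xi_1,\xi_3),\quad M_3=g(\xi_1,\xi_2),\quad N_i=g(\xi_i,\xi),$$
and the rational function on $\cD$
$$\nu=\frac{\sum_{i<j}\det(M_i,N_i,M_j,N_j)}{\det(\xi_1,\xi_2,\xi_3,\xi)^2}.$$
The numerator is $\frac12\theta\wedge\theta$, where $\theta=\sum M_i\wedge N_i$. The bivector $\theta$ is linear in $\xi$. It vanishes for $\xi=\xi_1,\xi_2,\xi_3$, because $g(\xi_i,\xi_i)=0$ on $\cD$. Hence $\nu$ does not depend on $\xi$, and it is regular where the three points are not collinear. It is unchanged when the $\xi_i$ are permuted or rescaled, and it is multilinear and alternating in $g_1,\dots,g_4$.

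Let $\varphi=z_1^2+z_2^2-2z_3^2$. Let $o\in\cD$ be the point with $\bz=0$, $g_5=\varphi$ and $g_j=0$ for $j\ne5$.

\begin{lem}\label{lemNu}
The function $\nu$ is locally bounded on $\cD$, but it is not holomorphic at $o$.
\end{lem}
\begin{proof}
By symmetry, $\nu$ is a rational function on the vector bundle with fibres $(I\cap V)^6$ over the smooth variety $\Hilb^3(\C^3)$. The subschemes contained in a line, and those supported at one point, form sets of codimension two. So the only possible polar divisor lies over the closure of the set of non-collinear subschemes made of a double point and a simple point. Near such a subscheme, let $\varrho=|\xi_1-\xi_2|$ be the small distance. For a suitable $\xi$, the denominator of $\nu$ is bounded below by a positive multiple of $\varrho^2$. We have $M_3=-\frac12g(\xi_1-\xi_2,\xi_1-\xi_2)=O(\varrho^2)$, while $M_1-M_2$ and $N_1-N_2$ are $O(\varrho)$. So the numerator is $O(\varrho^2)$. Thus $\nu$ is regular on the whole bundle. In particular it is regular on $\cD^\circ$, and it is locally bounded on $\cD$ because the Hilbert-Chow morphism is proper.

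Next we compute $\nu$ at three distinct collinear points. Rescale so that $\xi_3=\xi_1+\xi_2$. Choose a basis $\xi_1,\xi_2,\xi',\xi$ of $\C^4$ and put $N_i'=g(\xi_i,\xi')$. Move $\xi_3$ to $\xi_1+\xi_2+\varepsilon\xi'$, and move $g$ along with it inside $\cD^\circ$. From $g(\xi_3,\xi_3)=0$ we get, modulo $\varepsilon^2$,
$$M_3=-\varepsilon(N_1'+N_2'),\qquad M_1=-\varepsilon N_1',\qquad M_2=-\varepsilon N_2'.$$
Also $N_3=N_1+N_2+O(\varepsilon)$. The three determinants have the same leading term, and in the limit
\begin{equation}\label{eqCollinear}
\nu=3\,\frac{\det(N_1',N_1,N_2',N_2)}{\det(\xi_1,\xi_2,\xi',\xi)^2}.
\end{equation}
This expression does not change if $\xi_1,\xi_2$ are replaced by any basis of their span.

Suppose that $\nu$ is the restriction of a holomorphic germ $\psi$ at $o$. The germ $(\cD,o)$ is invariant under rescaling and permuting $g_1,\dots,g_4$. Taking the appropriate component of $\psi$, we may assume that it is multilinear and alternating in $g_1,\dots,g_4$, with coefficients holomorphic in $(\bz,g_5,g_6)$. Let $\psi_0\in\bigwedge^4V^*$ be its value at $(0,\varphi,0)$. For $\alpha,\beta\in\{1,-1\}$, take
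$$g=(z_1-\alpha z_3,\ z_2-\beta z_3,\ z_1^2-z_3^2,\ z_2^2-z_3^2),\qquad g_5=\varphi,\quad g_6=0.$$
These six polynomials vanish on the line spanned by $(\alpha,\beta,1)$. Apply \eqref{eqCollinear} with the basis $(1,0,0,0)$, $(0,\alpha,\beta,1)$, $(0,1,0,0)$, $(0,0,1,0)$. It gives $\nu=\frac34\alpha\beta$ at any three distinct points of this line. Letting the points tend to $0$, we find $\psi_0(g)=\frac34\alpha\beta$ for all four choices of signs. But
$$g_1\wedge g_2=z_1\wedge z_2-\alpha\,z_3\wedge z_2-\beta\,z_1\wedge z_3,$$
so $\psi_0(g)$ is an affine function of $(\alpha,\beta)$. This is a contradiction.
\end{proof}

\begin{lem}\label{lemDiagonal}
The ideal of the big diagonal of $(\C^3)^3$ is generated by the $\epsilon(a)$ with $a\in V^3$.
\end{lem}
\begin{proof}
Use the coordinates $z^{(1)}$, $v=z^{(2)}-z^{(1)}$ and $v'=z^{(3)}-z^{(1)}$. The ideal $J$ generated by the $\epsilon(a)$ contains $v_iv_j'-v_jv_i'$ and $v_iv_jv_l'-v_i'v_j'v_l$. Hence it contains $v_iv_l'(v_j-v_j')$. It follows that two monomials in $\langle v\rangle\langle v'\rangle$ are congruent modulo $J$ if they become equal on setting $v'=v$. A polynomial vanishing on the big diagonal lies in $\langle v\rangle\cap\langle v'\rangle=\langle v\rangle\langle v'\rangle$ and vanishes for $v'=v$. So it lies in $J$.
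\end{proof}

\begin{thm}\label{thmCounterexample}
For every $k\ge3$ there are a finite map $f$ of corank at most three and a point $w\in D^k(f)$ which satisfy conditions (1) and (2) of Theorem \ref{thmQuotient}, but with $I^k(f)\ne H^k(f)$ at $w$. For $k=3$ one can take a monogerm $(\C^{56},0)\to(\C^{59},0)$.
\end{thm}
\begin{proof}
Let $V_0\subset V$ be the nine-dimensional space of polynomials without constant term. Define a finite germ $F\colon(V_0^6\times\C^3,0)\to(V_0^6\times\C^6,0)$ by
$$F(s,z)=\big(s,\ (z_1^3,z_2^3,z_3^3,0,\varphi,0)+s(z)\big).$$
In Proposition \ref{propModel}, interpolate $z_d^3$ by its remainder modulo $\prod_i(z_d-z_d^{(i)})$ and leave the other terms unchanged. Then $\chi$ is an isomorphism onto $(\C^9\times V^6,o)$. It identifies $D^3(F)$ with $(\cD,o)$, and $P$ with $\langle g_j(z^{(i)})\rangle$.

Let $t$ be the determinant of the coefficients of the four affine functions
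$$\partial g_5/\partial z_1,\quad\partial g_5/\partial z_2,\quad\partial g_5/\partial z_3,\quad\partial g_6/\partial z_1.$$
It is a function of $s$ alone and it vanishes at $s=0$. Its linear part is a nonzero multiple of the coefficient of $z_1$ in $s_6$. So the restriction of $F$ to $\{t=0\}$ is a germ $f\colon(\C^{56},0)\to(\C^{59},0)$ of corank three, and $F$ is an unfolding of $f$. In the ring $\cO$ of $F$, the ideals $P(f,3)$ and $I^3(f)$ correspond to $P+\langle t\rangle$ and $I^3(F)+\langle t\rangle$.

The function $t$ does not vanish identically on the irreducible variety $\cD$, as one sees by taking $g_5=\varphi$ and $g_6=z_1$. Hence it is not a zero divisor in $\cO_{\cD,o}$, and
$$\dim D^3(f)=50=3\cdot56-2\cdot59.$$
The linear terms of $s$ are free parameters, so $\widehat\Sigma^2(F)$ has codimension $10$ and dimension $47$. Since the projections of $D^3(f)$ to the source are finite, $\dim W^3(f)\le47$. Thus (1) and (2) hold.

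Where $t\ne0$, the differentials of $g_5$ and $g_6$ have no common zero, so $F$ has corank $\le2$. Apply Corollary \ref{corCM}(2) to a stable representative of the unfolding of $F$ given by Proposition \ref{propModel}. Since $\tilde\chi$ is a submersion, we find that $\cD$ is normal at the points near $o$ where $t\ne0$. By Lemma \ref{lemNu} and the Nullstellensatz, there is a smallest $d$ such that $t^d\nu\in\cO_{\cD,o}$, and $d\ge1$. Let $\psi\in\cO$ represent $t^d\nu$. As before, we take $\psi$ multilinear and alternating in $g_1,\dots,g_4$. By the minimality of $d$,
$$\psi\notin I^3(F)+\langle t\rangle.$$

It remains to show that $I_D\,\psi\subseteq P+\langle t\rangle$. For non-collinear $\bz$, the function $\nu$ is an alternating $4$-form on the common kernel of $\epsilon_1,\epsilon_2,\epsilon_3$ in $V$. So $\Theta=\epsilon\wedge\nu\in\bigwedge^7V^*$ is well defined. It is regular in $\bz$ outside the collinear triples, which have codimension two, and hence it is polynomial in $\bz$.

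Let $\mathcal Y\subseteq\C^9\times V^2$ be defined by the six equations $g_5(z^{(i)})=g_6(z^{(i)})=0$. It is smooth over the strict triples, and its part over the big diagonal has codimension $\ge7$ in $\C^9\times V^2$. Thus $\mathcal Y$ is a reduced complete intersection, in which the points with non-collinear $\bz$ are dense. At such points near $(0,\varphi,0)$ we have $\epsilon\wedge\psi=t^d\Theta$. So this equality holds modulo the six equations of $\mathcal Y$, which belong to $P$. By \eqref{eqLaplace},
$$\epsilon(a)\,\psi\equiv t^d\,\Theta(a_1,a_2,a_3,g_1,\dots,g_4)\mod P$$
for all $a\in V^3$. Lemma \ref{lemDiagonal} now gives $I_D\,\psi\subseteq P+\langle t\rangle$. Hence $\psi\in H^3(f)\setminus I^3(f)$.

For $k>3$, consider the multigerm with target $\C^{59}\times(\C^3)^{k-3}$ whose first branch is $f\times\mathrm{id}$. Its other $k-3$ branches are the inclusions of the subspaces on which one factor $\C^3$ vanishes. Let $w$ consist of the origin of the first branch three times and the origin of each other branch once. The ring $\cO/P$, and the images in it of $I^k$ and $I_D$, are the same as for the triple points of $f$, by \eqref{eqBlocks}. The set $W^k$ is identified with $W^3(f)$, and the expected dimension is again $50$.
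\end{proof}

For large $k$ the two structures can differ even as sets, and even for stable maps. The same example shows why Theorem \ref{thmGenerators} has no literal analogue in corank three.

\begin{prop}\label{propNonSmoothable}
There are an integer $k$ and a finite polynomial germ $f\colon(\C^3,0)\to(\C^p,0)$ with $D^k(f)=\emptyset$ which has the following properties.
\begin{enumerate}
\item Every alternating equation for $k$ points, evaluated on polynomial multiples of the components of $f$, vanishes at $\bz=0$.
\item For any stable unfolding $F$ of $f$, the ideal $I^k(F)$ is the unit ideal and $H^k(F)$ is not.
\end{enumerate}
\end{prop}
\begin{proof}
By Iarrobino \cite{Ia}, some finite subscheme of $\C^3$ is not a limit of reduced ones. Then the same is true of one of its connected components. Move this component to the origin, let $I\subset A$ be its ideal and let $k$ be its length. Let the components of $f$ be generators of $I$, and take $V$ containing them.

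If $0\in D^k(f)$, then $(0,f)\in\cD$ by Proposition \ref{propModel}. Since the Hilbert-Chow morphism is proper, $I$ is then contained in a limit of ideals of $k$ distinct points. The two ideals have the same colength, so they are equal, a contradiction. Thus $D^k(f)$ and $D^k(F)$ are empty.

Let $a\in A^k$ give a basis of $A/I$. Then $\epsilon(a)\ne0$ in the local ring $(A/I)^{\otimes k}$. By Lemma \ref{lemAlternating}, the functions in (1) annihilate $\epsilon(a)$ in this ring, so they are not units. The same ring is the quotient of the ring $\cO/P$ of $F$ by the target coordinates. So $\epsilon(a)\in I_D\setminus P$, which proves (2).
\end{proof}

\begin{open}
For $k,c\ge3$, find an explicit finite set of polynomials $G$ which suffices in Theorem \ref{thmAnyCorank}.
\end{open}

\begin{thebibliography}{99}

\bibitem{BS} G. B\'erczi and A. Szenes, \emph{Multiple-point residue formulas for holomorphic maps}, arXiv:2112.15502.

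\bibitem{Br} J. Brian\c con, \emph{Description de $\mathrm{Hilb}^n\,\C\{x,y\}$}, Invent. Math. 41 (1977), 45--89.

\bibitem{BKR} T. Bridgeland, A. King and M. Reid, \emph{The McKay correspondence as an equivalence of derived categories}, J. Amer. Math. Soc. 14 (2001), 535--554.

\bibitem{Ga} T. Gaffney, \emph{Multiple points and associated ramification loci}, in: Singularities, Part 1, Proc. Sympos. Pure Math. 40, Amer. Math. Soc., 1983.

\bibitem{H1} M. Haiman, \emph{Hilbert schemes, polygraphs and the Macdonald positivity conjecture}, J. Amer. Math. Soc. 14 (2001), 941--1006.

\bibitem{H2} M. Haiman, \emph{Vanishing theorems and character formulas for the Hilbert scheme of points in the plane}, Invent. Math. 149 (2002), 371--407.

\bibitem{Ia} A. Iarrobino, \emph{Reducibility of the families of $0$-dimensional schemes on a variety}, Invent. Math. 15 (1972), 72--77.

\bibitem{Kl} S. L. Kleiman, \emph{Multiple-point formulas II: the Hilbert scheme}, in: Enumerative geometry (Sitges, 1987), Lecture Notes in Math. 1436, Springer, 1990.

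\bibitem{MM} W. L. Marar and D. Mond, \emph{Multiple point schemes for corank 1 maps}, J. London Math. Soc. (2) 39 (1989), 553--567.

\bibitem{Mo} D. Mond, \emph{Some remarks on the geometry and classification of germs of maps from surfaces to 3-space}, Topology 26 (1987), 361--383.

\bibitem{Mo2} D. Mond, \emph{Disentanglements of corank 2 map-germs: two examples}, arXiv:1610.01328.

\bibitem{MN} D. Mond and J. J. Nu\~no-Ballesteros, \emph{Singularities of mappings}, Grundlehren Math. Wiss. 357, Springer, 2020.

\bibitem{NP} J. J. Nu\~no-Ballesteros and G. Pe\~nafort-Sanchis, \emph{Multiple point spaces of finite holomorphic maps}, arXiv:1509.04990.

\bibitem{NP2} J. J. Nu\~no-Ballesteros and G. Pe\~nafort-Sanchis, \emph{Iterated multiple points I: functoriality, defining equations and pathologies}, arXiv:1811.07359.

\bibitem{Oh} T. Ohmoto, \emph{Universal polynomials for multi-singularity loci of maps}, arXiv:2406.12166.

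\bibitem{Ri} R. Rim\'anyi, \emph{Mond's conjecture for corank-one maps from $\C^3$ to $\C^4$}, arXiv:2610.03331.

\bibitem{Sa} K. Saito, \emph{On a generalization of de Rham lemma}, Ann. Inst. Fourier 26 (1976), no. 2, 165--170.

\bibitem{We} J. Weyman, \emph{Cohomology of vector bundles and syzygies}, Cambridge Tracts in Math. 149, Cambridge Univ. Press, 2003.

\end{thebibliography}

\end{document}
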